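\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Scattering beyond the Adams threshold]{Global well-posedness and scattering beyond the Adams threshold for higher order Schr\"odinger and beam equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
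This paper deals with the defocusing Schr\"odinger and beam equations associated with $(-\Delta)^N$ on $\R^{2N}$, $N\ge2$, for nonlinearities with the critical growth $\e^{|u|^2}u$. We prove global well-posedness in the energy space without any assumption of size or symmetry. In the absence of a cubic term, all solutions scatter and obey a space-time bound depending only on the energy. The main step shows that, at any energy, a solution stays at bounded distance from the free wave as long as the Orlicz norm of the latter stays below a sharp threshold. It rests on the logarithmic spreading in frequency of concentrating sequences, described by Bahouri and Perelman, and on a Morawetz estimate at each dyadic scale.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

\subsection{Setting of the problem and main results}
Let $d=2N$. We study complex valued solutions on $\R\times\R^{d}$ of the two equations
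\begin{gather}
i\partial_tu=(-\Delta)^Nu+f(u),\tag{S}\label{S}\\
\partial_t^2u+(-\Delta)^Nu+u+f(u)=0.\tag{W}\label{W}
\end{gather}
For $N=2$, these are the fourth order Schr\"odinger equation and the beam equation on $\R^4$. The nonlinearity is
\begin{equation}\label{defF}
f=\partial_{\bar z}F,\qquad F(z)=\sum_{m\ge2}a_m\frac{|z|^{2m}}{m!},\qquad a_m\ge0,\quad a_m=1\ \text{ for large } m.
\end{equation}
The model cases are $f(u)=(\e^{|u|^2}-1)u$ and $f(u)=(\e^{|u|^2}-1-|u|^2)u$. In the second one $a_2=0$.

We set $\bu=u$, $\cH=H^N$ for \eqref{S} and $\bu=(u,\partial_tu)$, $\cH=H^N\times L^2$ for \eqref{W}, with
$$\|\bu\|_{\cH}^2=\|\nabla^Nu\|_{L^2}^2+\|u\|_{L^2}^2\quad\big(+\|\partial_tu\|_{L^2}^2\ \text{ for \eqref{W}}\big).$$
A solution on an interval $I$ is a function $\bu\in C(I;\cH)$ which satisfies the Duhamel formula. We denote by $u_L$ the free wave (that is, $f=0$) with the same data at $t=0$, and we call energy the conserved quantity
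$$E=\|\bu\|_{\cH}^2+\int_{\R^d}F(u)\,dx.$$

All powers are energy-subcritical in this dimension. The growth \eqref{defF} is the critical one, because of the inequality of Adams \cite{A}, proved on the whole space in \cite{RS,LL}. Let us write
$$\cO_\alpha(\phi):=\int_{\R^d}\big(\e^{\alpha|\phi|^2}-1\big)dx,\qquad \|\phi\|_{\cL}:=\inf\{\lambda>0;\ \cO_{1/\lambda^2}(\phi)\le1\},$$
and $\|\phi\|_{H^N}=\|(1-\Delta)^{N/2}\phi\|_{L^2}$.

\begin{prop}\label{adams}
With $\beta_N=d(2\pi)^d/|\mathbb S^{d-1}|$, the functional $\cO_{\beta_N}$ is bounded on the unit ball of $H^N(\R^{2N})$.
\end{prop}

The constant $\beta_N$ is sharp. Once the kinetic energy exceeds $\beta_N$, it no longer controls the potential energy, and the problem is usually called supercritical. The obstruction was described by Bahouri and Perelman \cite{BP}. For bounded sequences of $H^N$ which are compact at infinity, the lack of compactness in the Orlicz space $\cL$ is carried by translates of the concentrations
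\begin{equation}\label{conc}
\frac1{\sqrt{\alpha_n}}\int_{|\xi|\ge1}\frac{\e^{ix\cdot\xi}}{|\xi|^{2N}}\,\varphi\Big(\frac{\log|\xi|}{\alpha_n}\Big)d\xi,\qquad \alpha_n\to\infty,\quad\varphi\in L^2(\R_+).
\end{equation}

The dynamics has mostly been studied for $N=1$. In our normalization, the results of \cite{CIMM,IMMN2,BIP} read as follows.

\begin{thm}\label{known}
Let $N=1$, $f(u)=(\e^{|u|^2}-1-|u|^2)u$, $u_0\in H^1(\R^2)$ and $H=\int(|\nabla u_0|^2+F(u_0))\,dx$. If $H\le\beta_1=4\pi$, then \eqref{S} has a global solution. It scatters if $H<4\pi$, or if $H=4\pi$ and $u_0$ is radial.
\end{thm}

The cubic term is restored in \cite{Az} when $H<4\pi$, and the Klein--Gordon equation is treated up to the threshold in \cite{IMM,IMMN}. Above the threshold, the flow is known to be unstable \cite{CIMM}. Nevertheless Struwe \cite{St} proved global regularity for the two-dimensional wave equation with arbitrary smooth data, and scattering for smooth compactly supported data followed \cite{Sa,SS}. These proofs rely on light cones and on the energy flux through them.

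For $N\ge2$ there is neither finite speed of propagation nor Galilean invariance, and the Morawetz estimate of Levandosky and Strauss \cite{LS} for $\Delta^2$ requires $d\ge5$. Scattering for $N=2$ and power nonlinearities is due to Pausader \cite{P2} and Pausader and Xia \cite{PX}. The Cauchy problem with exponential nonlinearities was considered by Saanouni \cite{Saa}. As far as we know, global existence above the Adams threshold was open for every $N\ge2$, even for smooth radial data.

Our main result removes the threshold.

\begin{thm}\label{main}
Let $N\ge2$, and consider \eqref{S} or \eqref{W} with $f$ as in \eqref{defF}. For every $\bu_0\in\cH$, there is a unique solution $\bu\in C(\R;\cH)$ with $\bu(0)=\bu_0$. It conserves the energy, depends continuously on $\bu_0$, and satisfies $u-u_L\in L^\infty(\R\times\R^{2N})$ as well as
\begin{equation}\label{locbound}
\int_I\|u(t)\|_{L^\infty}^4\,dt\le C(E)(1+|I|)\qquad\text{for every interval } I.
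\end{equation}
If moreover $a_2=0$, then
\begin{equation}\label{globbound}
\int_\R\|u(t)\|_{L^\infty}^4\,dt\le C(E),
\end{equation}
and there are free waves $\bu_\pm$ such that $\|\bu(t)-\bu_\pm(t)\|_{\cH}\to0$ as $t\to\pm\infty$.
\end{thm}

It is deduced from the following a priori estimate, which says that the nonlinear flow does not create concentration by itself.

\begin{thm}\label{comp}
Let $N\ge2$, $\alpha>1$ and $E_0>0$. There is a constant $C$ with the following property. If $u$ solves \eqref{S} or \eqref{W} on $[0,T]$ with $E\le E_0$, if $B\ge2$ and if
$$\cO_\alpha(u_L(t))\le B\qquad\text{for all } t\in[0,T]\cap[T-1/B,T],$$
then
$$\|u(T)-u_L(T)\|_{L^\infty}^2\le C\log B.$$
\end{thm}

The next proposition, proved in Appendix \ref{appsharp} by means of the concentrations \eqref{conc}, shows that the exponent $1$ is the right one.

\begin{prop}\label{sharp}
For every $\alpha\in(0,1)$, there are solutions $u_n$ of bounded energy such that $\sup_{n,t}\cO_\alpha(u_{n,L}(t))<\infty$ and $\|u_n(1)-u_{n,L}(1)\|_{L^\infty}\to\infty$.
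\end{prop}

\begin{rems}\quad
\begin{itemize}
\item Smooth data have global smooth solutions. Indeed, for data in $H^s$ (respectively $H^s\times H^{s-N}$) with $s>N$, the free wave is bounded, hence so is $u$. The regularity then persists by Gronwall's lemma, since $\|f(u)\|_{H^s}\le C(\|u\|_{L^\infty})\|u\|_{H^s}$.
\item By Theorem \ref{comp}, if $\sup_t\|u_L(t)\|_{\cL}\le\lambda<1$, then $\|u-u_L\|_{L^\infty}\le C(E,\lambda)$, however large $E$ is. The role of the Orlicz norm of the free wave was brought out in \cite{BMM,BIP}, for $N=1$ and energies up to the threshold.
\item The bounds \eqref{locbound} and \eqref{globbound} also cover the solutions of Proposition \ref{sharp}, whose concentration is genuinely nonlinear.
\item The proof uses the spatial decay of the fundamental solution, which is a feature of higher order dispersion. We make no claim for $N=1$, nor about scattering in the presence of the cubic term, which is mass-critical.
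\end{itemize}
\end{rems}

\subsection{Layout of the paper}
Section \ref{back} collects linear estimates and a Morawetz inequality. Theorem \ref{comp} is proved in Section \ref{seccomp} and Theorem \ref{main} in Section \ref{secmain}. The local theory and the proof of Proposition \ref{sharp} are in Section \ref{app}.

From now on $N\ge2$, so that $d\ge4$. We write $\jb x=(1+|x|^2)^{1/2}$, $\|\cdot\|_p=\|\cdot\|_{L^p(\R^d)}$ and $(\phi,\psi)=\re\int\phi\bar\psi\,dx$, and $\nabla^a$ is the full tensor of derivatives of order $a$. The notation $A\lesssim A'$ means $A\le CA'$. Constants may always depend on $N$ and $f$.

\section{Background material}\label{back}

\subsection{The nonlinearity and the dyadic decomposition}
Let $G(z):=\bar zf(z)-F(z)=\sum(m-1)a_m|z|^{2m}/m!$. It follows from \eqref{defF} that
\begin{gather}
G(z)\ge\tfrac12|z||f(z)|,\qquad \frac{G(z)}{|z||f(z)|}\to1\quad\text{as } |z|\to\infty,\label{G}\\
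|f(z)|\lesssim|z|\big(|z|^2+F(z)\big)\lesssim|z|\e^{|z|^2},\label{f}
\end{gather}
and that $|D^mf(z)|\lesssim|z|^{3-m}\e^{2|z|^2}$ for $m\le3$. If $a_2=0$, the power $3-m$ can be replaced by $5-m$.

Fix a radial $\chi\in C^\infty(\R^d;[0,1])$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $j\in\Z$ let $S_j=\chi(2^{-j}D)$ and $P_j=S_{j+1}-S_j$. Since $d=2N$, the Bernstein and Cauchy--Schwarz inequalities give
\begin{equation}\label{bern}
\|P_j\phi\|_\infty\lesssim\|\nabla^NP_j\phi\|_2,\qquad\sum_{j\le l<k}\|P_l\phi\|_\infty\lesssim\sqrt{k-j}\,\|\nabla^N\phi\|_2.
\end{equation}

By convexity,
\begin{equation}\label{convex}
\cO_\alpha(\phi+\psi)\le\cO_{4\alpha}(\phi)+\cO_{4\alpha}(\psi).
\end{equation}
For a given free wave and large $j$, the function $S_ju_L$ is bounded and $(1-S_j)u_L$ is small in $H^N$, uniformly in time. Thus Proposition \ref{adams} provides, for each $\alpha>0$, a number $\varepsilon_\alpha>0$ such that every free wave satisfies
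\begin{equation}\label{freeO}
\sup\big\{\cO_\alpha(u_L(t)+\psi);\ t\in\R,\ \|\psi\|_{H^N}\le\varepsilon_\alpha\big\}<\infty.
\end{equation}

\subsection{Linear estimates and local theory}
We treat both equations together by setting
\begin{align*}
&\Omega(\xi)=|\xi|^d,&&\widehat K(t)=-i\e^{-it\Omega},&&\mu_j=2^{jd}&&\text{for \eqref{S}},\\
&\Omega(\xi)=(1+|\xi|^d)^{1/2},&&\widehat K(t)=-\frac{\sin t\Omega}{\Omega},&&\mu_j=\min(2^{jd},2^{jN})&&\text{for \eqref{W}}.
\end{align*}
The time scale of the frequency $2^j$ is $\mu_j^{-1}$, and $4\le\mu_{j+1}/\mu_j\le2^d$. The free group $U(t)$ is unitary on $\cH$, and
\begin{equation}\label{duh}
v(t):=u(t)-u_L(t)=\int_0^tK(t-s)*f(u(s))\,ds.
\end{equation}
Estimates of the following type are classical; see \cite{BKS} for $\Delta^2$.

\begin{lem}\label{kernel}
Uniformly for $a$ in a bounded set of smooth functions supported in $\{\frac12\le|\xi|\le8\}$,
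\begin{equation}\label{osc}
\Big|\int\e^{ix\cdot\xi+it\Omega(\xi)}a(2^{-j}\xi)\,d\xi\Big|\lesssim2^{jd}\big(1+\mu_j|t|+2^j|x|\big)^{-N}.
\end{equation}
Moreover
\begin{equation}\label{K1}
|P_jK(t,x)|\lesssim\mu_j\jb{2^jx}^{-2},
\end{equation}
and if $\mu_{k+1}^{-1}<|t|\le\mu_k^{-1}$ and $1\le\gamma\le1+\frac1{2d}$, then
\begin{equation}\label{K2}
|P_jK(t,x)|\lesssim2^{-|j-k|/2}\mu_k\jb{2^kx}^{-\gamma}.
\end{equation}
Finally,
\begin{gather}
|K(t,x)|\lesssim|t|^{-1}\jb{|t|^{-1/d}x}^{-1},\label{K3}\\
\|u_L\|_{L^q(\R;L^\infty)}\le C_q\|\bu_0\|_{\cH},\qquad2<q<\infty.\label{stri}
\end{gather}
\end{lem}

\begin{proof}
As a function of $r=|\xi|\sim2^j$, the phase satisfies $r\Omega'\sim r^2\Omega''\sim\mu_j$ and $|r^m\Omega^{(m)}|\lesssim\mu_j$ for $m\ge1$. On the annulus, the functions $\mu_j^{-1}(\Omega(2^j\xi)-\Omega(0))$ are therefore bounded in $C^\infty$, with uniformly positive Hessians. We get \eqref{osc} by integration by parts if $2^j|x|\ge C\mu_j|t|$, and by stationary phase otherwise. For \eqref{W}, $\Omega^{-1}$ is a symbol of size $2^{-jd}\mu_j$ on $|\xi|\sim2^j$. As $N\ge2$, we have in both cases
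$$|P_jK(t,x)|\lesssim\mu_j(1+\mu_j|t|+2^j|x|)^{-2}.$$
This gives \eqref{K1}, and also \eqref{K2} for $j\le k$ because $\mu_j\le4^{j-k}\mu_k$. For $j>k$, let $\sigma=\mu_j/\mu_k\in[4^{j-k},2^{d(j-k)}]$. Then $1+\mu_j|t|+2^j|x|\gtrsim\max(\sigma,2^{j-k}\jb{2^kx})$, so that
$$|P_jK(t,x)|\lesssim\mu_k\,\sigma^{\gamma-1}2^{-\gamma(j-k)}\jb{2^kx}^{-\gamma},$$
whence \eqref{K2}. Summing in $j$ with $\gamma=1$ and using $2^{-k}\lesssim|t|^{1/d}$, we obtain \eqref{K3}.

By \eqref{osc} and the $TT^*$ argument, $\|\e^{\pm it\Omega(D)}P_j\phi\|_{L^2_tL^\infty_x}\lesssim\mu_j^{-1/2}2^{jN}\|P_j\phi\|_2$. Interpolating with \eqref{bern}, the $L^q_tL^\infty_x$ norm is at most $C\mu_j^{-1/q}\min(2^{jN},1)\|\phi\|_{H^N}$. This is summable over $j\in\Z$, which proves \eqref{stri}.
\end{proof}

Estimating $K(t)$ in $L^\infty$ or in $L^{2d}$ by \eqref{K3}, we find
\begin{equation}\label{K4}
\big\||K(t)|*\phi\big\|_\infty\lesssim\kappa(t)\|\phi\|_{L^1\cap L^2},\qquad\kappa(t):=\min\big(|t|^{-1},|t|^{-1+\frac1{2d}}\big).
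\end{equation}
The next statement is proved in Appendix \ref{applocal}.

\begin{prop}\label{local}
Every $\bu_0\in\cH$ generates a unique maximal solution $\bu\in C(I;\cH)$. It conserves the energy and depends continuously on $\bu_0$, and $f(u)\in C(I;L^1\cap L^2)$. If $T^*=\sup I$ is finite, then $v$ is unbounded on $[0,T^*)\times\R^d$.
\end{prop}

In view of \eqref{duh} and \eqref{K4}, $t\mapsto v(t)$ is continuous with values in the space of bounded continuous functions.

\subsection{A Morawetz inequality}
Let $X$ be a real vector field, bounded with all its derivatives, and let $\Lambda=X\cdot\nabla+\frac12\dv X$. This operator is skew-adjoint. An integration by parts gives, for $u\in H^N$,
\begin{equation}\label{press}
(f(u),\Lambda u)=\frac12\int G(u)\dv X\,dx.
\end{equation}

\begin{lem}\label{mor}
Assume that the symmetric part of $\nabla X$ is at least $-\sigma\,\mathrm{Id}$, with $\sigma\ge0$. Let $I$ be compact, $c\in\R$, $\phi\in C(I;L^2)$, and let $\bw\in C(I;\cH)$ solve
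$$i\partial_tw=(-\Delta)^Nw+\phi\qquad\text{or}\qquad\partial_t^2w+(-\Delta)^Nw+cw+\phi=0.$$
If $\|\bw\|_{\cH}\le A$ on $I$, then with a constant depending only on $N$,
$$\int_I(\phi,\Lambda w)\,dt\lesssim A\sup_I\|\Lambda w\|_2+\sigma A^2|I|+A\sum_{a<N}\int_I\big\||\nabla^{N+1-a}X|\,|\nabla^aw|\big\|_2\,dt.$$
\end{lem}

\begin{proof}
Replacing $w,\phi$ by $S_nw,S_n\phi$ and letting $n\to\infty$, we may assume that they are smooth in $x$. Set $M=\frac12(iw,\Lambda w)$ for the first equation and $M=-(\partial_tw,\Lambda w)$ for the second. Then $|M|\le A\|\Lambda w\|_2$, and by skew-adjointness
$$M'=((-\Delta)^Nw+\phi,\Lambda w)=(\nabla^Nw,[\nabla^N,\Lambda]w)+(\phi,\Lambda w).$$
In the commutator, the terms with $N$ derivatives on $w$ contribute
$$N\re\sum_{l,m}\int\partial_lX_m\,\partial_m\nabla^{N-1}w\cdot\partial_l\nabla^{N-1}\bar w\,dx\ge-N\sigma A^2.$$
The other terms of $[\nabla^N,\Lambda]w$ are bounded by $C\sum_{a<N}|\nabla^{N+1-a}X||\nabla^aw|$. It remains to integrate over $I$.
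\end{proof}

A first consequence is an analogue of the localized estimate of Bourgain \cite{B}.

\begin{cor}\label{morlarge}
If $u$ solves \eqref{S} or \eqref{W} on $I$, $R\ge1$, $|I|\le R^2$ and $y\in\R^d$, then
$$\int_I\int\frac{G(u)}{R+|x-y|}\,dx\,dt\lesssim E.$$
\end{cor}

\begin{proof}
Use Lemma \ref{mor} and \eqref{press} with $w=u$ and $X=\nabla(R^2+|x-y|^2)^{1/2}$. Here $\sigma=0$, $|\nabla^aX|\lesssim R^{-a}$ and $\dv X\gtrsim(R+|x-y|)^{-1}$.
\end{proof}

\section{Proof of Theorem \ref{comp}}\label{seccomp}

\subsection{Scheme of the proof}
For $k\ge0$, define the critical height $h_k>0$ by
$$\e^{h_k^2}=2^{kd}.$$
This is the amplitude at which the nonlinearity competes with the dispersion at frequency $2^k$. Suppose that $v$ reaches a large value $\sqrt L$ at a time $t_0$. Only $O(L)$ dyadic frequencies are then involved, and the proof has three steps.

In the first step, we find an index $J\sim L$ at which the low frequencies of $v(t_0)$ are far below $h_J$. This reflects the structure of \eqref{conc}: at distance $\e^{-s\alpha_n}$ from its core, a concentration has height proportional to $\sqrt{\alpha_n}\int_0^s\varphi$, and $\int_0^s\varphi=o(\sqrt s)$ as $s\to0$. A comparison of the same nature, between averages of the solution and the square root of the logarithm of the scale, underlies Struwe's work \cite{St}.

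In the second step, we consider an index $k\sim L$ at which $S_ku$ is below $h_k$. We apply Lemma \ref{mor} to the high frequencies $(1-S_k)u$; truncating Morawetz estimates in frequency is an idea of \cite{CKSTT}. A first application shows that the mass of $f(u)$ felt at frequency $2^k$ is $O(L^{-1/2})$. Summed over $O(L)$ frequencies, this is just too weak. However, it forces the dyadic blocks of $u$ to be small in $L^\infty$ for most $k$, and a second application then gives $o(L^{-1/2})$ on average in $k$.

In the third step, an induction on the frequency shows that the blocks of index at least $J$ add up to $o(\sqrt L)$. The critical height is thus never reached, and $v(t_0)$ cannot have size $\sqrt L$.

In this section, constants may depend on $\alpha$ and $E_0$, but not on $u$, $T$, $B$ or the parameters $\gamma$ and $\delta$ below. We define $\eta>0$ by $\alpha^{-1/2}=1-5\eta$.

\subsection{Selection of a time and of a frequency}
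Let $t_*=T-1/B$. The function
$$t\longmapsto\|v(t)\|_\infty^2\Big/\log\frac1{t-t_*}$$
attains its maximum $\Gamma$ over $[0,T]\cap(t_*,T]$ at some $t_0$. Since $\|v(T)\|_\infty^2\le\Gamma\log B$, it suffices to reach a contradiction when $\Gamma$ is large enough. Set $L=\|v(t_0)\|_\infty^2$ and $\tau=(t_0-t_*)/2\le1/4$. Then
\begin{equation}\label{tau}
L\ge\Gamma\log2,\qquad B\le\tau^{-1}\le\e^{2L/\Gamma},
\end{equation}
and $\|v(t)\|_\infty^2\le2L$ on $I_*:=[t_0-\tau,t_0]\cap[0,T]$.

We claim that for some $p_0\in(1,\frac d{d-1})$ depending only on $\alpha$ and $d$,
\begin{equation}\label{source}
\|f(u(t))\|_1\lesssim\sqrt L,\qquad\|f(u(t))\|_{p_0}\le\e^{CL},\qquad t\in I_*.
\end{equation}
Choose $p_0$ and $A>1$ with $p_0<\alpha(1-1/A)^2$. Where $|u|\ge A\sqrt{2L}$, we have $|u_L|\ge(1-1/A)|u|$, and therefore
$$|f(u)|+|f(u)|^{p_0}\lesssim\e^{-cL}\big(\e^{\alpha|u_L|^2}-1\big)$$
for some $c>0$. The integral of the right-hand side is at most $B\e^{-cL}\le1$ by \eqref{tau}. Elsewhere, \eqref{f} gives $|f(u)|\lesssim\sqrt L(|u|^2+F(u))$ and $|f(u)|\le\e^{CL}$. The claim follows from the conservation of energy.

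For $k\in\Z$ and $1\le\gamma\le2$, let $I_k=[t_0-\mu_k^{-1},t_0]\cap[0,T]$ and
$$q_k(\gamma):=\sup_{y\in\R^d}\ \mu_k\int_{I_k}\int\frac{|f(u(t,x))|}{\jb{2^k(x-y)}^{\gamma}}\,dx\,dt.$$
In \eqref{duh}, we use \eqref{K1} on $I_j$ and \eqref{K2} on $I_k\setminus I_{k+1}$ for $k<j$. This yields
\begin{equation}\label{block}
\|P_jv(t_0)\|_\infty\lesssim\sum_{k\le j}2^{-(j-k)/2}q_k(1+\delta),\qquad0<\delta\le\tfrac1{2d}.
\end{equation}

\begin{lem}\label{crude}
Uniformly in $\gamma\in[1,2]$, we have $q_k(\gamma)\lesssim1+\mu_k$ for all $k$, and $q_k(\gamma)\lesssim\sqrt L$ if $\mu_k\tau\ge1$. Moreover, there is a constant $C_1\ge1$ such that $\sum_{k>C_1L}q_k(\gamma)\le1$.
\end{lem}

\begin{proof}
By \eqref{G} and \eqref{f}, $|f(u)|\lesssim|u|^2+G(u)$. For $k\le0$, Corollary \ref{morlarge} with $R=\mu_k^{-1/2}\ge2^{-k}$ gives $q_k\lesssim1+\mu_kR\lesssim1$. For $k\ge0$ we have $q_k\le\mu_kq_0$. If $\mu_k\tau\ge1$, then $I_k\subset I_*$. By \eqref{source} and H\"older's inequality, we get $q_k\lesssim\sqrt L$ and, since $p_0'>d$, also $q_k\lesssim2^{-kd/p_0'}\e^{CL}$.
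\end{proof}

We measure the low frequencies of $v(t_0)$ by the nondecreasing sequence
$$m_j:=\|S_0v(t_0)\|_\infty+\sum_{0\le l<j}\|P_lv(t_0)\|_\infty\ \ge\ \|S_jv(t_0)\|_\infty,\qquad j\ge0.$$

\begin{lem}\label{start}
There are a constant $c_1>0$ and an integer $J\in[c_1L,L/d]$ such that $m_J\le\frac\eta2h_J$.
\end{lem}

\begin{proof}
Let $n\ge2$ be an integer and $J_\nu=\lfloor n^{-\nu}L/d\rfloor$ for $0\le\nu\le n$. As $\|v(t_0)\|_{H^N}\lesssim1$, there is $\nu<n$ such that
$$\sum_{J_{\nu+1}\le l<J_\nu}\|\nabla^NP_lv(t_0)\|_2^2\lesssim\frac1n.$$
By \eqref{bern}, $m_{J_\nu}\lesssim1+\sqrt{J_{\nu+1}}+\sqrt{J_\nu/n}\lesssim1+h_{J_\nu}/\sqrt n$. We fix $n$ large in terms of $\eta$ and $E_0$. For large $L$, the integer $J=J_\nu$ is suitable, with $c_1=n^{-n}/(2d)$.
\end{proof}

For $J\le k\le C_1L$ we have $h_k\sim\sqrt L$, and \eqref{tau} shows that $I_k\subset I_*$.

\begin{lem}\label{below}
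If $J\le k\le C_1L$ and $m_k\le\eta h_J$, then
\begin{equation}\label{sub}
\|S_ku(t)\|_\infty\le(1-3\eta)h_k\qquad\text{for all } t\in I_k.
\end{equation}
\end{lem}

\begin{proof}
Let $\rho\in C_c^\infty$ be a probability density and $\rho_k=2^{kd}\rho(2^k\cdot)$. By Jensen's inequality, $\e^{\alpha|\rho_k*u_L(t)|^2}-1\lesssim B2^{kd}$. Since $\int|\chi-\widehat\rho|^2|\xi|^{-d}d\xi$ is finite, the Cauchy--Schwarz inequality gives $\|S_ku_L-\rho_k*u_L\|_\infty\lesssim\|\nabla^Nu_L\|_2\lesssim1$. Thus by \eqref{tau},
$$\|S_ku_L(t)\|_\infty\le(1-5\eta)h_k+C\sqrt{L/\Gamma}+C.$$
Now let $k'=k-\lceil\log_2L\rceil$. We have $\|S_{k'}\partial_tv\|_\infty\lesssim\mu_{k'}\sqrt L$ on $I_*$. For \eqref{W} this is Bernstein's inequality, and for \eqref{S} one also uses the equation and \eqref{source}. As $\mu_{k'}/\mu_k\le L^{-2}$, we get $\|S_{k'}v(t)\|_\infty\le m_k+C$ on $I_k$. Then \eqref{bern} gives
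$$\|S_kv(t)\|_\infty\le\eta h_k+C\sqrt{\log L}.$$
For large $\Gamma$, the two estimates imply \eqref{sub}.
\end{proof}

\subsection{Morawetz estimates below the critical height}
Set
$$b_j=\|P_j\bu(t_0)\|_{\cH},\qquad\lambda_k=L^{-1/2}+\sum_{j\in\Z}2^{-|j-k|}b_j.$$
Since $\sum b_j^2\le E_0$, we have
\begin{equation}\label{env}
\sum_{0\le k\le C_1L}\lambda_k^2\lesssim1.
\end{equation}

\begin{prop}\label{key}
If $J\le k\le C_1L$ and \eqref{sub} holds, then for $0<\delta\le\frac1{2d}$,
$$\sqrt L\,q_k(1+\delta)\lesssim\delta+\lambda_k^{\delta/d}+L^{\frac{1-\delta}2}\lambda_k^{1+\delta}.$$
\end{prop}

\begin{proof}
Fix $y\in\R^d$. For $t\in\tilde I:=\mu_k(I_k-t_0)\subset[-1,0]$, set
$$\tilde u(t,x)=u(t_0+\mu_k^{-1}t,y+2^{-k}x),\qquad\tilde f=2^{-kd}f(\tilde u),\qquad\tilde G=2^{-kd}G(\tilde u).$$
The rescaling preserves $\|\nabla^Nu\|_2$, and also $\|\partial_tu\|_2$ for \eqref{W}. By \eqref{source}, $\|\tilde f(t)\|_1\lesssim\sqrt L$. We split $\tilde u=\ell+w$ with $\ell=S_0\tilde u$. Then $|\ell|\le(1-3\eta)h_k$ and $\|\bw\|_{\cH}\lesssim1$, and $w$ solves one of the equations of Lemma \ref{mor} with $\phi=(1-S_0)\tilde f$ and $c=2^{-kd}$.

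\smallskip
\emph{Step 1: an inequality for all $\gamma\in[1,2]$.} Let $X=x\jb x^{-\gamma}$. Since $d\ge4$,
$$2\jb x^{-\gamma}\le\dv X\le d\jb x^{-\gamma},\qquad\nabla X\ge-(\gamma-1)\mathrm{Id},\qquad|\nabla^aX|\lesssim\jb x^{1-\gamma}\quad(a\ge0).$$
We introduce the quantities
\begin{gather*}
W=\sqrt L\int_{\tilde I}\int|\tilde f|\jb x^{-\gamma}dx\,dt,\qquad\Theta=\sup_{\tilde I}\sum_{a<N}\|\jb x^{1-\gamma}\nabla^aw\|_2,\\
\varepsilon=\sup_{\tilde I}\sum_{j\in\Z}\min\big(2^j,2^{-(d+2)j}\big)\|P_j\tilde u\|_\infty.
\end{gather*}
As $N\ge2$, we have $\|\Lambda w\|_2\lesssim\Theta$, and Lemma \ref{mor} gives
\begin{equation}\label{k1}
\int_{\tilde I}(\phi,\Lambda w)\,dt\lesssim\gamma-1+\Theta.
\end{equation}
On the other hand $(\phi,\Lambda w)=(\tilde f,\Lambda\tilde u-\Lambda\ell-S_0\Lambda w)$, so that by \eqref{press},
\begin{equation}\label{k2}
(\phi,\Lambda w)=\frac12\int\big(\tilde G-\re\tilde f\bar\ell\,\big)\dv X\,dx-\big(\tilde f,X\cdot\nabla\ell+S_0\Lambda w\big).
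\end{equation}

Consider the first term. Where $|\tilde u|>(1-\eta)h_k$, we have $\tilde G\ge(1-2\eta)h_k|\tilde f|$ by \eqref{G}, because $L$ is large. Let $\tilde f^\flat$ be the restriction of $\tilde f$ to the complementary set. Then everywhere
\begin{equation}\label{k3}
\tilde G-\re\tilde f\bar\ell\ge\eta h_k|\tilde f|-h_k|\tilde f^\flat|.
\end{equation}
By \eqref{f} and the definition of $h_k$, $\|\tilde f^\flat\|_\infty\lesssim h_k2^{-\eta kd}$. Since $\jb x^{-1}\in L^{2d}$,
\begin{equation}\label{k4}
h_k\int|\tilde f^\flat|\dv X\,dx\lesssim h_k\|\tilde f^\flat\|_1^{1-\frac1{2d}}\|\tilde f^\flat\|_\infty^{\frac1{2d}}\lesssim L2^{-\eta k/2}\lesssim L^{-1}.
\end{equation}

For the second term of \eqref{k2}, we claim that
\begin{equation}\label{k5}
|X\cdot\nabla\ell|+|S_0\Lambda w|\lesssim\varepsilon\jb x^{1-\gamma}.
\end{equation}
Indeed $\|\nabla\ell\|_\infty\lesssim\sum_{j<0}2^j\|P_j\tilde u\|_\infty\le\varepsilon$. Next, $S_0\Lambda w(x)=-\int w\,\psi_x$, where $\psi_x=\Lambda[\check\chi(x-\cdot)]$ and $\check\chi$ is the Schwartz kernel of $S_0$. The bounds on $X$ give $\|\Delta^{N+1}\psi_x\|_1\lesssim\jb x^{1-\gamma}$. Moreover $w=\sum_{j\ge0}P_j\tilde u$ satisfies $\|\Delta^{-N-1}w\|_\infty\lesssim\varepsilon$. Integrating by parts, we obtain \eqref{k5}. By H\"older's inequality,
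$$\int_{\tilde I}\int|\tilde f|\jb x^{1-\gamma}dx\,dt\lesssim\big(W/\sqrt L\big)^{1-\frac1\gamma}L^{\frac1{2\gamma}}=W^{1-\frac1\gamma}L^{\frac1\gamma-\frac12}.$$
Together with \eqref{k1}--\eqref{k5}, this leads to
$$W\lesssim\gamma-1+\Theta+L^{-1}+\varepsilon\,W^{1-\frac1\gamma}L^{\frac1\gamma-\frac12}.$$
As $W$ is finite, we conclude that, uniformly in $\gamma\in[1,2]$,
\begin{equation}\label{k6}
W\lesssim\gamma-1+\Theta+L^{-1}+\varepsilon^\gamma L^{1-\frac\gamma2}.
\end{equation}

\smallskip
\emph{Step 2: the case $\gamma=2$.} The energy bound and \eqref{bern} give $\Theta+\varepsilon\lesssim1$. Since $y$ is arbitrary, \eqref{k6} shows that
\begin{equation}\label{k7}
q_k(2)\lesssim L^{-1/2}.
\end{equation}
Let us apply $P_{k+j}$ to the Duhamel formula for $u$ on $I_k$, written backwards from the time $t_0$. By \eqref{bern}, the free part is $O(b_{k+j})$ in $L^\infty$. For the integral part we use \eqref{K1} and the inequality
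$$\mu_{k+j}\jb{2^{k+j}x}^{-2}\le\max(1,2^{jd})\,\mu_k\jb{2^kx}^{-2}.$$
In view of \eqref{k7}, we get for all $j\in\Z$ and $t\in\tilde I$
$$\|P_j\tilde u(t)\|_\infty\lesssim b_{k+j}+\max(1,2^{jd})L^{-1/2}.$$
Consequently
\begin{equation}\label{k8}
\varepsilon\lesssim\lambda_k,\qquad\text{and}\qquad\|P_j\tilde u(t)\|_\infty\lesssim2^{jd}\lambda_k\quad\text{for } j\ge0.
\end{equation}

\smallskip
\emph{Step 3: the case $\gamma=1+\delta$.} Let $\theta=\delta/d$. The norm of $\jb x^{-\delta}$ in $L^{2/\theta}$ is bounded uniformly in $\delta$. For $a<N$ and $j\ge0$, H\"older's inequality, the bound $\|P_j\tilde u\|_2\lesssim2^{-jN}$ and \eqref{k8} give
$$\|\jb x^{-\delta}\nabla^aP_j\tilde u\|_2\lesssim2^{j(N-1)}\|P_j\tilde u\|_2^{1-\theta}\|P_j\tilde u\|_\infty^\theta\lesssim2^{-j(1-\frac32\delta)}\lambda_k^\theta.$$
Thus $\Theta\lesssim\lambda_k^{\delta/d}$. We insert this and \eqref{k8} in \eqref{k6}, note that $L^{-1}\le\lambda_k^{\delta/d}$, and take the supremum over $y$.
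\end{proof}

\subsection{Induction on the frequency}
We first show that for every $j\ge J$,
\begin{equation}\label{ind}
m_{j+1}\le m_J+C\sqrt{\log L}+C\sum_{k=J}^jq_k(1+\delta).
\end{equation}
Let $J'=J+\lceil\log_2L\rceil$. By \eqref{bern}, the blocks of index in $[J,J')$ contribute $O(\sqrt{\log L})$. By \eqref{block}, those of index in $[J',j]$ contribute at most
$$C\sum_{k=J}^jq_k(1+\delta)+C\sum_{k<J}2^{-(J'-k)/2}q_k(1+\delta).$$
We split the last sum according to whether $\mu_k\tau\ge1$ or not. In the second case $2^k\le\tau^{-1}$. By Lemma \ref{crude} and \eqref{tau}, this sum is bounded by
$$C\sqrt L\,2^{-(J'-J)/2}+C\tau^{-3/2}2^{-c_1L/2}\lesssim1,$$
which proves \eqref{ind}.

Suppose now that $m_j\le\eta h_J$ for some $j\ge J$, as is the case for $j=J$. Then Lemma \ref{below} and Proposition \ref{key} apply to all $k$ with $J\le k\le\min(j,C_1L)$. By \eqref{env} and H\"older's inequality,
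$$\sum_{0\le k\le C_1L}\lambda_k^{\delta/d}\lesssim L^{1-\frac\delta{2d}},\qquad L^{\frac{1-\delta}2}\sum_{0\le k\le C_1L}\lambda_k^{1+\delta}\lesssim L^{1-\delta}.$$
The indices $k>C_1L$ are handled by Lemma \ref{crude}. Hence \eqref{ind} and Lemma \ref{start} give
$$m_{j+1}\le\frac\eta2h_J+C\sqrt{\log L}+C\sqrt L\,\big(\delta+L^{-\frac\delta{2d}}\big).$$
Recall that $h_J\ge\sqrt{c_1L}$ and that $C$ does not depend on $\delta$ or $j$. We fix $\delta$ so that $C\delta\le\frac\eta4\sqrt{c_1}$. If $\Gamma$, and with it $L$, is large enough, we get $m_{j+1}\le\eta h_J$.

By induction, $m_j\le\eta h_J$ for all $j$. Since $J\le L/d$, it follows that
$$\sqrt L=\|v(t_0)\|_\infty\le\sup_jm_j\le\eta h_J\le\eta\sqrt L.$$
This contradiction proves Theorem \ref{comp}.\qed

\section{Proof of Theorem \ref{main}}\label{secmain}

\subsection{Global existence and scheme of the proof}
By time reversal, it is enough to consider $t\ge0$. According to \eqref{freeO}, $\sup_t\cO_2(u_L(t))$ is finite. Theorem \ref{comp} then bounds $v$ uniformly on the maximal interval of existence, and Proposition \ref{local} shows that the solution is global.

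This bound depends on the profile of the data. To get estimates in terms of the energy alone, we first show that a free wave concentrates near a bounded number of times only. Away from these times, we prove that $v$ becomes small. As in \cite{MS,LiS}, we separate the remote past from the recent past in the Duhamel formula, and as in \cite{Na} we exploit a logarithmic divergence in the Morawetz estimate. In this section, constants depend on an upper bound for $E$, but not otherwise on the solution unless we say so.

\subsection{Exceptional times}

\begin{lem}\label{exc}
For every $\tau\in(0,\frac12]$, there is a union $\cE_\tau$ of at most $C$ intervals of length $2\tau$ such that, for all $t\in\R_+\setminus\cE_\tau$,
$$\cO_{20}(u_L(t))\le\tau^{-C}\qquad\text{and}\qquad\|v(t)\|_\infty^2\le C\log(1/\tau).$$
\end{lem}

\begin{proof}
Let $A_n=[n\tau,(n+1)\tau]$ and $j\ge j_0:=\lceil\log_2(1/\tau)\rceil$, so that $\mu_j\tau\ge1$. Given $t_n\in A_n$ and $x_n\in\R^d$, consider the map from $L^2$ to $\ell^2$
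$$\phi\longmapsto\big(\e^{\pm it_n\Omega(D)}a(2^{-j}D)\phi\,(x_n)\big)_n,$$
where $a$ is as in Lemma \ref{kernel} and $a(2^{-j}D)P_j=P_j$. By \eqref{osc}, the entries of the associated $TT^*$ matrix are $O(2^{jd}\jb{n-n'}^{-2})$, so the map has norm $O(2^{jN})$. Therefore
$$\sum_n\sum_{j\ge j_0}\sup_{t\in A_n}\|P_ju_L(t)\|_\infty^2\lesssim\sum_j\|P_j\bu_0\|_{\cH}^2\lesssim1.$$
Except for at most $C$ values of $n$, we thus have $\sum_{j\ge j_0}\|P_ju_L(t)\|_\infty^2\le\frac1{40}$ on $A_n$. For such $t$ and all $j\ge0$, \eqref{bern} gives
$$1+\|S_ju_L(t)\|_\infty\le z_j:=C\sqrt{j_0}+\sqrt{j/40}.$$
Hence the set $\{|u_L(t)|>z_j\}$ has measure at most $\|(1-S_j)u_L(t)\|_2^2\lesssim2^{-jd}$, and
$$\cO_{20}(u_L(t))\lesssim\e^{20z_0^2}+\sum_{j\ge0}2^{-jd}\e^{20z_{j+1}^2}\lesssim\e^{Cj_0}\sum_{j\ge0}2^{-jd}\e^j.$$
So $\cO_{20}(u_L(t))\le\tau^{-C}$, with $C\ge1$. Let $\cE_\tau$ be the union of $A_n\cup A_{n+1}$ over the exceptional $n$. For $t\notin\cE_\tau$, the last bound holds on $[t-\tau,t]$, and we apply Theorem \ref{comp} with $\alpha=20$ and $B=\tau^{-C}$.
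\end{proof}

In particular, the set $\{t\ge0;\ \|v(t)\|_\infty>s\}$ has measure at most $C\e^{-cs^2}$ for $s\ge C$. Together with \eqref{stri}, this proves \eqref{locbound}.

\subsection{Decay of the Duhamel term}
From now on $a_2=0$. Setting $\Psi=|u|^2\e^{2|u|^2}$, we have
\begin{equation}\label{d1}
|f(u)|\lesssim\min(1,|u|^3)\Psi,\qquad\|\Psi(t)\|_{L^1\cap L^2}\lesssim1\quad\text{for } t\in\R_+\setminus\cE_{1/2}.
\end{equation}
Indeed, $\cO_5(u(t))\lesssim1$ at these times, by Lemma \ref{exc} and \eqref{convex}. Distinguishing $|u|\le\theta$ from $|u|>\theta$ and using \eqref{G}, we also have
\begin{equation}\label{d2}
|f(u)|\lesssim\theta^3|u|^2+\theta^{-1}G(u),\qquad0<\theta\le1.
\end{equation}
Let $\varepsilon>0$ be small in terms of $E$, and let $D=\varepsilon^{-4d}$. We call an interval $I\subset\R_+\setminus\cE_{1/2}$ \emph{quiet} if $\int_I\|u_L\|_\infty^3dt\le\varepsilon^2/D$. The implicit constants below do not depend on $\varepsilon$.

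\begin{lem}\label{decay}
There is $T_\varepsilon$, depending only on $\varepsilon$ and $E$, such that on every quiet interval $I$,
$$\|v(t)\|_\infty\le\varepsilon\qquad\text{for } t\in I,\quad t\ge\inf I+T_\varepsilon.$$
\end{lem}

\begin{proof}
Let $t_0\in I$ with $t_0>\inf I+D$, and assume that $|v(t_0,x_0)|\ge\varepsilon$. Consider
$$Q(t_0,x_0)=[t_0-D,t_0-1/D]\times\{|x-x_0|\le D\}.$$
We estimate the contribution of the complement of $Q=Q(t_0,x_0)$ to the integral \eqref{duh} for $v(t_0,x_0)$.
\begin{itemize}
\item By \eqref{K4} and \eqref{d1}, the times $t_0-t\le1/D$ contribute $O(D^{-1/(2d)})$.
\item By \eqref{K3} and \eqref{d1}, the region $t_0-t\le D$, $|x-x_0|\ge D$ contributes $O(D^{1/d-1})$.
\item If $R^2\le t_0-t\le2R^2$ with $R\ge1$, then \eqref{K3} bounds the kernel by $CR^{-1}(R+|x-x_0|)^{-1}$. By \eqref{d2} and Corollary \ref{morlarge}, these times contribute $O(\theta^3+\theta^{-1}R^{-1})$, which is $O(R^{-3/4})$ for $\theta=R^{-1/4}$. Summing over $R^2=2^nD$, $n\ge0$, we see that the times $t_0-t\ge D$ contribute $O(D^{-3/8})$.
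\end{itemize}
The total is $O(\varepsilon^2)$, and therefore
\begin{equation}\label{d3}
\varepsilon\lesssim\iint_Q\frac{|f(u(t,x))|}{t_0-t}\,dx\,dt.
\end{equation}
We draw two conclusions. First, \eqref{d2} with $\theta=\varepsilon$ bounds the right-hand side by $C\varepsilon^3\log D+C\varepsilon^{-1}D\iint_QG(u)$. As $\varepsilon$ is small,
\begin{equation}\label{d4}
\iint_QG(u)\,dx\,dt\gtrsim\varepsilon^2/D.
\end{equation}
Second, $Q$ contains a point $(t_1,x_1)$ with $|v(t_1,x_1)|\ge\varepsilon$. Otherwise \eqref{d1} would give $|f(u)|\lesssim(\varepsilon^3+\|u_L\|_\infty^3)\Psi$ on $Q$. Since $I$ is quiet, \eqref{d3} would become $\varepsilon\lesssim\varepsilon^3\log D+\varepsilon^2$, which is false.

Let $T=t_0-\inf I$. Iterating, we obtain points $(t_n,x_n)$ with $1/D\le t_n-t_{n+1}\le D$ and $|x_{n+1}-x_n|\le D$, such that \eqref{d4} holds on $Q(t_n,x_n)$ whenever $(n+1)D<T$. A point belongs to at most $D^2+1$ of these cylinders, and $|x-x_0|\le(n+1)D$ on the $n$-th one. Corollary \ref{morlarge} on $[t_0-T,t_0]$, with $R=\sqrt T$ and $y=x_0$, gives
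$$\frac{\varepsilon^2}{D^3}\sum_{1\le n<T/D}\frac1{\sqrt T+nD}\lesssim1.$$
The sum tends to infinity with $T$, so $T$ is bounded in terms of $\varepsilon$ and $E$.
\end{proof}

\subsection{The global bound and scattering}
Let $I$ be quiet, and suppose that $t'=\inf I+T_\varepsilon$ belongs to $I$. Set $y(t)=\|u(t)\|_\infty$, and let $u_L'$ be the free wave with data $\bu(t')$ at time $t'$. By \eqref{K4} and \eqref{d1}, for $t\in I$ with $t\ge t'$,
$$y(t)\le\|u_L'(t)\|_\infty+C\int_{t'}^t\kappa(t-s)\,y(s)^3ds.$$
At these times Lemma \ref{decay} gives $y\le\|u_L\|_\infty+\varepsilon$, hence
$$y^3\lesssim\|u_L\|_\infty^3+\min(y,2\varepsilon)^3\lesssim\|u_L\|_\infty^3+\varepsilon\,y^{1+\frac1d}.$$
As $\kappa\in L^{4d/(4d-1)}(\R)$, convolution with $\kappa$ maps $L^{4d/(d+1)}$ into $L^4$. In view of \eqref{stri}, the function $Y(t)=\|y\|_{L^4(t',t)}$ satisfies
$$Y\le C+C\varepsilon\,Y^{1+\frac1d}.$$
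It is finite and continuous by \eqref{locbound}, and it vanishes at $t'$. If $\varepsilon$ is fixed small enough in terms of $E$, it follows that $Y\le2C$. Using \eqref{locbound} on the initial part of $I$, we conclude that $\int_Iy^4dt\le C(E)$ for every quiet interval $I$.

By \eqref{stri} with $q=3$, the set $\R_+\setminus\cE_{1/2}$ is the union of at most $C(E)$ quiet intervals. On $\cE_{1/2}$ we use \eqref{locbound} again. This proves \eqref{globbound}.

Finally, fix a solution, and allow constants to depend on it. Since $v$ is bounded, \eqref{convex} and \eqref{freeO} show that $\sup_t\cO_\alpha(u(t))<\infty$ for every $\alpha$. Hence $|u|\e^{3|u|^2}\in L^\infty(\R_+;L^q)$ for $2\le q<\infty$. Moreover
$$|f(u)|\lesssim y^4|u|\e^{3|u|^2},\qquad|\nabla^2f(u)|\lesssim y^2|u|\e^{3|u|^2}\big(|\nabla^2u|+|\nabla u|^2\big).$$
As $H^N\subset H^2\cap W^{1,4}$, we deduce from \eqref{globbound} that $f(u)\in L^1(\R_+;L^2)$ and $\nabla^2f(u)\in L^2(\R_+;L^{2d/(d+3)})$. By \eqref{inhom} below, $U(-t)\bu(t)$ converges in $\cH$ as $t\to+\infty$. The proof of Theorem \ref{main} is complete.\qed

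\section{Appendix}\label{app}

\subsection{Local theory in the energy space}\label{applocal}
As in \cite{P1}, the smoothing effect of the free flow spares us from differentiating $f(u)$ up to order $N$. Let $p=\frac{2d}{d+3}$. For a source term $\phi$, write $\boldsymbol\phi=-i\phi$ for \eqref{S} and $\boldsymbol\phi=(0,-\phi)$ for \eqref{W}. Then for every interval $I$,
\begin{equation}\label{inhom}
\Big\|\int_IU(-s)\boldsymbol\phi(s)\,ds\Big\|_{\cH}\lesssim\|\phi\|_{L^1(I;L^2)}+\|\nabla^2\phi\|_{L^2(I;L^p)}.
\end{equation}
The first term suffices for \eqref{W}, and for the low frequencies $S_0\phi$ in \eqref{S}. For \eqref{S} and $j\ge0$, interpolation between \eqref{osc} and the $L^2$ bound gives
$$\|\e^{it\Omega(D)}P_j^2\|_{L^p\to L^{p'}}\lesssim2^{3j}(1+2^{jd}|t|)^{-3/2}.$$
The integral of the right-hand side over $\R$ is $O(2^{(3-d)j})$. By the $TT^*$ argument,
$$\Big\|\int_I\e^{is\Omega(D)}P_j\phi\,ds\Big\|_{H^N}\lesssim2^{j(N-2)}2^{(3-d)j/2}\|\nabla^2\phi\|_{L^2L^p}=2^{-j/2}\|\nabla^2\phi\|_{L^2L^p},$$
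and \eqref{inhom} follows by summation.

\begin{proof}[Proof of Proposition \ref{local}]
Let $\|\phi\|_Z=\|\phi\|_{L^1\cap L^2}+\|\nabla^2\phi\|_p$. We first check that
\begin{equation}\label{lip}
\|f(\phi_1)-f(\phi_2)\|_Z\le C_M\|\phi_1-\phi_2\|_{H^N}
\end{equation}
whenever $\|\phi_l\|_{H^N}+\cO_{6d}(\phi_l)\le M$ for $l=1,2$. With $\psi=\phi_1-\phi_2$ and $V=\e^{3|\phi_1|^2}+\e^{3|\phi_2|^2}$, we have
\begin{align*}
|f(\phi_1)-f(\phi_2)|&\lesssim V|\psi|\min(1,|\phi_1|+|\phi_2|),\\
|\nabla^2(f(\phi_1)-f(\phi_2))|&\lesssim V|\psi|\big(|\nabla^2\phi_1|+|\nabla\phi_1|^2\big)\\
&\quad+V|\phi_2|\big(|\nabla^2\psi|+|\nabla\psi|(|\nabla\phi_1|+|\nabla\phi_2|)\big).
\end{align*}
Since $V-2$ is bounded in $L^{2d}$, multiplication by $V$ maps $H^N$ into $L^q$ for $2\le q\le d$. Now \eqref{lip} follows from $H^N\subset H^2\cap W^{1,4}$ and $\frac1p=\frac12+\frac3{2d}$.

By \eqref{freeO}, \eqref{inhom} and \eqref{lip}, for small $T$ the Duhamel map is a contraction of a small ball of $C([-T,T];\cH)$ centered at the free wave, uniformly for data near $\bu_0$. This gives existence and continuous dependence. Any solution in $C(I;\cH)$ lies in such a ball for short times, whence uniqueness.

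The bound \eqref{freeO} also holds for $S_n(u_L+\psi)$, uniformly in $n$. The same argument therefore applies to the nonlinearities $S_nf(S_n\,\cdot)$. The corresponding maps are uniform contractions and converge pointwise, so their fixed points $\bu_n$ converge to $\bu$ in $C([-T,T];\cH)$. Their source terms are smooth in $x$, and a direct computation shows that $\|\bu_n\|_{\cH}^2+\int F(S_nu_n)\,dx$ is constant. Letting $n\to\infty$ gives the conservation of energy.

Finally, suppose that $T^*<\infty$ and that $v$ is bounded on $[0,T^*)\times\R^d$. By \eqref{convex}, \eqref{freeO} and \eqref{lip}, $f(u)$ is then bounded in $Z$. By \eqref{inhom}, $\bu(t)$ has a limit in $\cH$ as $t\to T^*$, which contradicts maximality.
\end{proof}

\subsection{Optimality of the Orlicz threshold}\label{appsharp}

\begin{proof}[Proof of Proposition \ref{sharp}]
Choose $1<\theta<1/\alpha$, and define a smooth version of \eqref{conc} by
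$$\widehat{\phi_n}(\xi)=\frac c{\sqrt n}\,\frac{\chi(2^{-n}\xi)-\chi(\xi)}{|\xi|^d},\qquad\text{where } c>0,\quad\frac{c^2|\mathbb S^{d-1}|\log2}{(2\pi)^d}=\theta\beta_N.$$
A computation in polar coordinates gives
$$\|\phi_n\|_{H^N}^2\to\theta\beta_N,\qquad\phi_n(0)=\sqrt\theta\,h_n,\qquad\|\nabla\phi_n\|_\infty\lesssim2^n.$$
Let $u_{n,L}(t)=\e^{-i(t-1)\Omega(D)}\phi_n$ for \eqref{S} and $u_{n,L}(t)=\cos((t-1)\Omega(D))\phi_n$ for \eqref{W}. Since $\alpha\theta<1$, Proposition \ref{adams} bounds $\cO_\alpha(u_{n,L}(t))$ uniformly in $n$ and $t$. By \eqref{osc},
$$\|u_{n,L}(0)\|_\infty\lesssim n^{-1/2}\sum_{j\ge0}\mu_j^{-N}\lesssim1,$$
so the solutions $u_n$ with the same initial data have bounded energy.

If $\|u_n(1)-\phi_n\|_\infty$ were bounded along a subsequence, we would have $|u_n(1,x)|\ge\sqrt\theta\,h_n-C$ for $|x|\le2^{-n}$. Then
$$\int F(u_n(1))\,dx\gtrsim\e^{(\theta-1)h_n^2-Ch_n}\longrightarrow\infty,$$
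contrary to the conservation of energy.
\end{proof}

\end{document}
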